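\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ques}[Thm]{Question}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Step}{Step}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
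\DeclareMathOperator{\End}{End}

\begin{document}

\title[Polyhedral reduction vs inner type]{Polyhedral reduction theory and lattices \\ of inner type, with applications to \\ Dirichlet--Selberg domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a lattice in $\SL_n(\R)$, $\SL_n(\mathbb{C})$ or $\SL_n(\mathbb{H})$, $n\ge 3$, has a finite-sided Dirichlet--Selberg domain if and only if it is uniform or of inner type, whatever the centre. This settles the lattice case of a question of Kapovich. The obstruction also rules out decompositions of perfect cone type. We further show that finiteness holds for every lattice once Selberg's invariant is symmetrized.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns fundamental domains for a lattice $\Gamma$ acting on a cone of positive definite matrices. Two kinds of reduction theory are available there:
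\begin{enumerate}
\item \label{red.i} the coarse theory of Siegel sets, which applies to every arithmetic group (\cite{Bor});
\item \label{red.ii} the exact theory, which tiles the cone by polyhedral cones in finitely many $\Gamma$-orbits (\cite{Vor, Ven, Sel, Koe, AMRT, Loo}).
\end{enumerate}
The second supplies the fans of toroidal compactifications, and it is the usual tool for computing with $\Gamma$. Our aim is to find out for which lattices its basic construction works.

Our main theorem (Theorem \ref{main}) says that a non-uniform lattice of higher rank has such a tiling, defined by minimizing positive definite linear forms, {\it if and only if it is of inner type}, that is, commensurable with the norm one group of an order in a simple algebra. Tilings were known for unit groups of orders (\cite{Koe, BCNS}). What is new is that every choice of forms works for these groups and, above all, that no choice works for the remaining non-uniform lattices.

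\vspace{4mm}

We first recall the construction and what is known about it. Let $\K$ be $\R$, $\mathbb{C}$ or $\mathbb{H}$, regard $\K^n$ as a right $\K$-vector space, and put $G:=\SL_n(\K)$. Let $E$ be the real vector space of Hermitian $n\times n$ matrices over $\K$, with
$$\la A,Y\ra:=\operatorname{Re}\tr(AY),\qquad g\cdot Y:=gYg^*.$$
Thus $\la A,g\cdot Y\ra=\la g^*Ag,Y\ra$. We write $C\subset E$ for the cone of positive definite matrices, $\overline{C}$ for its closure, and $Y\le Y'$ if $Y'-Y\in\overline{C}$. The symmetric space of $G$ is $C/\R_{>0}$. Selberg replaced its distance function by the invariant $s(X,Y):=\la X^{-1},Y\ra$, whose bisectors are hyperplanes.

\begin{Def}[\cite{Sel, Kap}]\label{DS}
The {\it Dirichlet--Selberg domain} of a discrete subgroup $\Gamma\subset G$ with centre $X\in C$ is
$$DS(X,\Gamma):=\{Y\in C\mid s(X,Y)\le s(\gamma\cdot X,Y)\text{ for all }\gamma\in\Gamma\}.$$
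It is {\it finite-sided} if finitely many of these inequalities define it inside $C$.
\end{Def}

This is a convex fundamental domain for $\Gamma$, up to the finite stabilizer of $X$. Two cases are classical.

\begin{Thm}[\cite{Sel, Ven}]\label{classical}
If $\Gamma$ is a uniform lattice in $\SL_n(\R)$, or if $\Gamma=\SL_n(\Z)$, then $DS(X,\Gamma)$ is finite-sided for every $X$.
\end{Thm}

Kapovich proposed a higher rank version of Poincar\'e's algorithm based on these domains. It can stop only if the domain is finite-sided, and he raised the following problem.

\begin{Ques}[{cf.\ \cite[Question 11.3]{Kap}}]\label{KapQ}
Which discrete subgroups of $\SL_n(\R)$ admit a finite-sided Dirichlet--Selberg domain?
\end{Ques}

Du \cite{Du1} treats abelian subgroups of $\SL_3(\R)$ with positive eigenvalues, and computes a domain for $\SL_3(\Z)$. Davalo--Riestenberg \cite{DR} prove finite-sidedness for a class of Anosov subgroups. They also show that a lattice of $\mathrm{SO}(n-1,1)$, which has infinite covolume in $\SL_n(\R)$, has an infinite-sided domain for a special centre. The theory of Ash \cite[Chapter II]{AMRT} and Looijenga \cite{Loo} covers lattices which preserve a $\Z$-structure on $E$, with rational centres.

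We answer Question \ref{KapQ} for all lattices and all centres when $n\ge 3$ (Corollary \ref{DS.cor}); for $n=2$ the domains are the classical Dirichlet polyhedra of hyperbolic geometry. For instance, a non-uniform lattice in $\SL_3(\R)$ has a finite-sided Dirichlet--Selberg domain only if it is commensurable with a conjugate of $\SL_3(\Z)$. Subgroups of infinite covolume are not treated here.

The paper is arranged as follows. In \S\ref{sec.Ven} we extend Venkov's part of Theorem \ref{classical} to all arithmetic groups and rational representations. In \S\ref{sec.main} we state and prove the characterization. The last section gives examples, and a substitute for Selberg's construction which works for every lattice.

\section{Reviewing and extending Venkov's theorem}\label{sec.Ven}

In this section only, $\bG$ is an arbitrary connected semisimple $\Q$-group, $G=\bG(\R)$, and $\Gamma\subset G$ is commensurable with $\bG(\Z)$. Fix a maximal compact subgroup $K$, with Cartan decomposition $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$.

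Let $\tau\colon\bG\to\GL(V)$ be a representation {\it defined over $\Q$}, with finite kernel. Give $V_\R$ an inner product for which $K$ acts by orthogonal and $\mathfrak{p}$ by symmetric operators, and let $\|\cdot\|$ be the Hilbert--Schmidt norm. Given $b_1,\dots,b_m\in\GL(V_\R)$, we put
$$f_{i,\gamma}(gK):=\|b_i\,\tau(\gamma g)\|^2\qquad(1\le i\le m,\ \gamma\in\Gamma),$$
$$D_i:=\{x\in G/K\mid f_{i,1}(x)\le f_{j,\gamma}(x)\text{ for all }(j,\gamma)\}.$$
The $f_{i,\gamma}$ are restrictions of Selberg's invariant for $\GL(V_\R)$, as considered in \cite{DR}. No rationality is assumed of the $b_i$. Since $\Gamma$ is discrete, only finitely many $f_{j,\gamma}$ take a value below a given bound on a given compact set. We refer to this as {\it local finiteness}.

\begin{Thm}\label{Ven.gen}
For each $i$, the set
$$N_i:=\{(j,\gamma)\mid f_{j,\gamma}(x)=f_{i,1}(x)\text{ for some }x\in D_i\}$$
is finite. Moreover, $D_i$ is open and closed in the set defined by the finitely many inequalities $f_{i,1}\le f_{j,\gamma}$ with $(j,\gamma)\in N_i$.
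\end{Thm}

\begin{proof}
The argument is a version of the classical one by successive minima. It has three steps. Put $\Gamma_0:=\Gamma\cap\bG(\Z)$.

\begin{Step}
We recall the theory \eqref{red.i}. Let $\bP$ be a minimal parabolic $\Q$-subgroup, $\bS\subset\bP$ a maximal $\Q$-split torus, and $S^+\subset\bS(\R)^0$ the closed chamber on which all positive roots are at least $1$. Choose $g_0\in G$ such that the Lie algebra of $g_0^{-1}\bS(\R)g_0$ lies in $\mathfrak{p}$. By \cite[Th\'eor\`eme 13.1]{Bor}, there are a finite set $\Xi\subset\bG(\Q)$ and a compact set $\omega\subset\bP(\R)$ such that
$$G/K=\Gamma_0\,\Omega,\qquad\Omega:=\Xi\,\omega\,S^+g_0K/K.$$

Let $V=\bigoplus_\lambda V_\lambda$ be the weight decomposition for $\bS$. It is defined over $\Q$. Take an orthonormal basis $(u_l)$ of $V_\R$ consisting of weight vectors for $g_0^{-1}\bS g_0$. Then the vectors $e_l:=\tau(g_0)u_l$ form a basis of weight vectors for $\bS$. For $x=\xi pag_0K\in\Omega$ we get
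\begin{equation}\label{expand}
f_{i,\gamma}(x)=\sum_\lambda\lambda(a)^2\,q_{i,\lambda}(\gamma\xi p),\qquad
q_{i,\lambda}(g):=\sum_{e_l\in V_{\lambda,\R}}|b_i\tau(g)e_l|^2.
\end{equation}

For each $a\in S^+$, the weights can be numbered so that $\lambda_1(a)\ge\dots\ge\lambda_r(a)$ and each
$$F_j:=V_{\lambda_1}\oplus\dots\oplus V_{\lambda_j}$$
is $\bP$-stable. To see this, break ties by the values at a fixed element of the open chamber, and then arbitrarily. With this rule, $\lambda$ plus a non-empty sum of positive roots always precedes $\lambda$.
\end{Step}

\begin{Step}
The main point is the following.

\begin{Claim}\label{min.fin}
Let $\Phi$ be the set of pairs $(i,\gamma)$ which minimize $f_{i,\gamma}(x)$ for some $x\in\Omega$. Then $\Phi$ is finite.
\end{Claim}

Suppose that pairwise distinct pairs $(i_k,\gamma_k)$ are minimizers at points $x_k=\xi_kp_ka_kg_0K$. Passing to a subsequence, we may assume that $i_k=i$, that $\xi_k=\xi$, that all $\gamma_k$ lie in one coset $\delta\Gamma_0$, and that one numbering of the weights serves all $a_k$. We show by induction on $j$ that, along a further subsequence, $\tau(\gamma_k\xi)|_{F_j}$ is independent of $k$.

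For $F_0=0$ there is nothing to prove. Assume the assertion for $j-1$, and let $\gamma_1$ be the first term of the current subsequence. Expand both sides of
$$f_{i,\gamma_k}(x_k)\le f_{i,\gamma_1}(x_k)$$
by \eqref{expand}. The terms for $\lambda_1,\dots,\lambda_{j-1}$ agree, because $p_k$ preserves $F_{j-1}$. Cancelling them and dividing by $\lambda_j(a_k)^2$, we find
$$q_{i,\lambda_j}(\gamma_k\xi p_k)\le\sum_{l\ge j}q_{i,\lambda_l}(\gamma_1\xi p_k).$$
The right side is bounded, as $p_k\in\omega$. Together with the induction hypothesis, this bounds $\tau(\gamma_k\xi p_k)|_{F_j}$. Since $p_k^{-1}$ is bounded and preserves $F_j$, the maps $\tau(\delta^{-1}\gamma_k\xi)|_{F_j}$ are bounded too. They are rational with bounded denominators, because $\Gamma_0$ preserves a lattice in $V$. So they take finitely many values, which completes the induction.

For $j=r$ we see that $\tau(\gamma_k)$ is constant along a subsequence. This contradicts the finiteness of $\ker\tau$ and proves Claim \ref{min.fin}.
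\end{Step}

\begin{Step}
Let $x\in D_i$ satisfy $f_{j,\gamma}(x)=f_{i,1}(x)$, and write $x=\eta y$ with $\eta\in\Gamma$ and $y\in\Omega$. Then both $(i,\eta)$ and $(j,\gamma\eta)$ lie in $\Phi$. This leaves finitely many possibilities for $(j,\gamma)$, so $N_i$ is finite.

At a point of $D_i$, all inequalities indexed outside $N_i$ are strict. By local finiteness they all hold on a neighbourhood of that point. As $D_i$ is closed, the second assertion follows. \qedhere
\end{Step}
\end{proof}

\section{Inner and outer lattices via polyhedral cones}\label{sec.main}

We return to $G=\SL_n(\K)$ with $n\ge3$, and let $\Gamma\subset G$ be a lattice.

Suppose that $\Gamma$ is non-uniform. By Margulis' arithmeticity theorem (\cite{Mar}, see also \cite[\S\S5.2--5.3]{Mor}), it is commensurable with $\bG(\Z)$ for a simply connected $\Q$-group $\bG$ with $\bG(\R)=G$. We have $\bG=\operatorname{Res}_{k/\Q}\bG'$ with $\bG'$ absolutely almost simple of type $A$. Here $k$ is imaginary quadratic if $\K=\mathbb{C}$, and $k=\Q$ otherwise. By \cite{Tits1}, exactly one of the following holds.
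\begin{itemize}
\item $\Gamma$ is of {\it inner type}: $\bG'=\SL_1(B)$ for a central simple $k$-algebra $B$. After replacing $B$ by its opposite if necessary, the identification $\bG(\R)=G$ comes from an isomorphism of $\R$-algebras $B\otimes_\Q\R\simeq M_n(\K)$.
\item $\Gamma$ is of {\it outer type}: $\bG'$ is the special unitary group of a central simple algebra over a quadratic field extension of $k$, with an involution of the second kind. The Galois group of $k$ then acts non-trivially on the Dynkin diagram of $\bG'$.
\end{itemize}

We allow several centres, with arbitrary weights.

\begin{Def}
A {\it system of forms} for $\Gamma$ is a non-empty subset $\cA\subset C$ with the following two properties. It is a finite union of orbits for the action $A\mapsto\gamma^*A\gamma$ of $\Gamma$. For every $A\in\cA$, the {\it cell}
$$\sigma_A:=\{Y\in\overline{C}\mid\la A,Y\ra\le\la A',Y\ra\text{ for all }A'\in\cA\}$$
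has non-empty interior.

A cell is {\it finite-sided} if finitely many of these inequalities define $\sigma_A\cap C$ inside $C$.
\end{Def}

The second property is only a normalization. By local finiteness, the cells with non-empty interior cover $C$, and the other forms can be discarded. In particular a single orbit is always a system of forms. Another example is the set of perfect forms of minimum $1$ for $\SL_n(\Z)$, whose cells are Voronoi's perfect cones \cite{Vor}.

\begin{Thm}[Inner type via polyhedral cones]\label{main}
For a lattice $\Gamma\subset\SL_n(\K)$ with $n\ge3$, the following are equivalent.
\begin{enumerate}
\item \label{m1} $\Gamma$ is uniform, or non-uniform of inner type.
\item \label{m2} For every system of forms, all cells are finite-sided.
\item \label{m3} For some system of forms, all cells are finite-sided.
\end{enumerate}
In this case each cell is spanned by finitely many elements of $\overline{C}$.
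\end{Thm}

The answer to Question \ref{KapQ} for lattices is the case of one orbit.

\begin{Cor}\label{DS.cor}
Let $\Gamma\subset\SL_n(\K)$ be a lattice, with $n\ge3$.
\begin{enumerate}
\item \label{c1} If $\Gamma$ is uniform, or non-uniform of inner type, then $DS(X,\Gamma)$ is finite-sided for every $X\in C$.
\item \label{c2} If $\Gamma$ is non-uniform of outer type, then $DS(X,\Gamma)$ is finite-sided for no $X\in C$.
\item \label{c3} If $\K=\R$, $n$ is prime and $\Gamma$ is non-uniform, then $DS(X,\Gamma)$ is finite-sided if and only if $\Gamma$ is commensurable with a $\GL_n(\R)$-conjugate of $\SL_n(\Z)$.
\end{enumerate}
In particular, finite-sidedness depends only on the commensurability class of $\Gamma$.
\end{Cor}

\begin{proof}[Proof of Corollary \ref{DS.cor}, assuming Theorem \ref{main}]
Let $\cA$ be the orbit of $X^{-1}$. Its cells are the translates of $\sigma_{X^{-1}}$, and $\sigma_{X^{-1}}\cap C=DS(X,\Gamma)$. This gives \eqref{c1} and \eqref{c2}.

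In \eqref{c3}, the algebra $B$ of a non-uniform lattice of inner type is not a division algebra. As its degree is prime, it is $M_n(\Q)$. Now apply the Skolem--Noether theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_1,\dots,A_m$ represent the orbits in a system of forms $\cA$, and write $\sigma_i:=\sigma_{A_i}$. We shall use the function
$$h(Y):=\inf_{A\in\cA}\la A,Y\ra=\inf_{i,\gamma}\la A_i,\gamma\cdot Y\ra\qquad(Y\in\overline{C}).$$
It is $\Gamma$-invariant, homogeneous of degree one and monotone for $\le$. The cell $\sigma_i$ is the locus where $h=\la A_i,\cdot\,\ra$.

Assume \eqref{m1}. We first check that $\sigma_i\cap C$ meets only finitely many cells. If $\Gamma$ is uniform, then $h$ is bounded on $C_1:=\{gg^*\mid g\in G\}$. So $\sigma_i\cap C_1$ is compact, and local finiteness applies.

If $\Gamma$ is of inner type, apply Theorem \ref{Ven.gen} to the action of $\bG$ on $V=B$ by left multiplication. Use the inner product $\operatorname{Re}\tr(uv^*)$ on $V_\R=M_n(\K)$, and let $b_i$ be left multiplication by $A_i^{1/2}$. Then
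$$f_{i,\gamma}(gK)=(n\dim_\R\K)\,\la A_i,\gamma\cdot gg^*\ra,$$
so the finiteness of $N_i$ is what we need.

In both cases, consider the convex subset of $C$ defined by the inequalities coming from those finitely many cells. By local finiteness, $\sigma_i\cap C$ is open and closed in it. It is non-empty, so the two sets coincide. This proves \eqref{m2}, and \eqref{m2} clearly implies \eqref{m3}.

From now on assume \eqref{m3}. For each $i$, choose a finite set $\cN_i\subset\cA$ such that
$$\Pi_i:=\{Y\in E\mid\la A_i,Y\ra\le\la A',Y\ra\text{ for all }A'\in\cN_i\}$$
satisfies $\Pi_i\cap C=\sigma_i\cap C$. For a subspace $W\subset\K^n$, put
$$E_W:=\{Y\in E\mid\im Y\subset W\},\qquad C_W:=\{Y\in\overline{C}\mid\im Y=W\}.$$
The boundary component $C_W$ is an open cone in $E_W$. The sets
$$\{Y\mid(1-\epsilon)Y_0\le Y\le(1+\epsilon)Y_0\}\qquad(0<\epsilon<1)$$
form a basis of neighbourhoods of $Y_0$ in $C_W$. Hence {\it $h$ is continuous on each $C_W$}.

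Steps \ref{st.poly}--\ref{st.cone} show that the graph of $h|_{C_W}$ is a cone near any point lying in a cell. Steps \ref{st.dense} and \ref{st.meet} show that this is impossible for a non-uniform lattice of outer type.

\setcounter{Step}{0}
\begin{Step}\label{st.poly}
We show that $\sigma_i=\Pi_i$, which also gives the last assertion of the theorem. (Compare the discussion of polyhedra of finite volume in \cite{Du2}.)

Suppose that $\Pi_i\not\subset\overline{C}$. Join a point of $\Pi_i\setminus\overline{C}$ to an interior point of $\sigma_i$. This segment crosses $\partial C$ in the interior of $\Pi_i$. So $\Pi_i$ contains a ball $O$, centred at a non-zero point of $\partial C$, on which $0<c_1\le\tr Y\le c_2$ for some constants $c_1,c_2$.

The measure on $C$ invariant under $G\times\R_{>0}$ is $(\det Y)^{-\dim E/n}\,dY$, where $\det Y$ is the product of the eigenvalues. As $\dim E\ge n$, integration along lines parallel to the identity matrix shows that $O\cap C$ has infinite measure.

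On the other hand, the stabilizer of $A_i$ in $\Gamma$ is finite, and cells of distinct forms meet in a hyperplane. As $\Gamma$ is a lattice, the image of $\sigma_i\cap C$ in $C/\R_{>0}$ has finite volume. Therefore $\{Y\in\sigma_i\cap C\mid c_1\le\tr Y\le c_2\}$ has finite measure. This set contains $O\cap C$, a contradiction.

Thus $\Pi_i\subset\overline{C}$. It follows that $\Pi_i$ is the closure of $\Pi_i\cap C$, so $\Pi_i\subset\sigma_i$. The reverse inclusion is clear.
\end{Step}

\begin{Step}\label{st.orbit}
We show that if $Y_0\ne0$ lies in a cell, then $(\Gamma\cdot Y_0)\cap\sigma_j$ is finite for every $j$.

By Step \ref{st.poly}, $Q_i:=\{Y\in\sigma_i\mid\la A_i,Y\ra=1\}$ is a compact polytope, and $h=1$ on it. Suppose that $Y=\sum_ac_av_a$ with $c_a>0$ and $v_a\in Q_i$. Then
\begin{equation}\label{face}
\gamma\cdot Y\in\sigma_j\quad\Longrightarrow\quad\gamma\cdot v_a\in Q_j\text{ for all }a.
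\end{equation}
Indeed, $\sum_ac_a\la A_j,\gamma\cdot v_a\ra=h(\gamma\cdot Y)=h(Y)=\sum_ac_a$, while each $\la A_j,\gamma\cdot v_a\ra$ is at least $h(v_a)=1$.

If $v$ is a vertex of $Q_i$ and $\gamma\cdot v\in Q_j$, then $\gamma\cdot v$ is a vertex of $Q_j$. For if it were the midpoint of two distinct points of $Q_j$, then \eqref{face} applied to $\gamma^{-1}$ would make $v$ the midpoint of two distinct points of $Q_i$.

Now translate $Y_0$ into some $\sigma_i$, and write it as $\sum_ac_av_a$ with $c_a>0$ and vertices $v_a$ of $Q_i$. Every point of $(\Gamma\cdot Y_0)\cap\sigma_j$ has the form $\sum_ac_aw_a$ with vertices $w_a$ of $Q_j$. There are finitely many such sums.
\end{Step}

\begin{Step}\label{st.cone}
We deduce the following property of $h$ on the boundary.

\begin{Claim}\label{no.flow}
Let $W\ne0$, and let $Y_0\in C_W$ lie in a cell. Then there is no non-zero $N\in\End_\K(W)$ such that $h((1+tN)\cdot Y_0)=h(Y_0)$ for all small $t>0$.
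\end{Claim}

Here, for a $\K$-linear map $T\colon W\to\K^n$ and $Y\in E_W$, we write $T\cdot Y:=TYT^*$, extending $T$ by zero on $W^\perp$. If $T=\gamma|_W$, this is $\gamma\cdot Y$.

The sets $Z_i:=(\Gamma\cdot Y_0)\cap\sigma_i$ are finite by Step \ref{st.orbit}, and they are not all empty. Let $\cT_i$ be the closure of
$$\{\gamma|_W\mid\gamma\in\Gamma,\ \gamma\cdot Y_0\in Z_i\}\subset\Hom_\K(W,\K^n).$$
It is compact, because $Y_0$ is definite on $W$. Since $Z_i$ is finite, each $T\in\cT_i$ is a limit of maps $\gamma_k|_W$ with $\gamma_k\cdot Y_0=T\cdot Y_0\in Z_i$ for all $k$. In particular $T$ is injective, and $\gamma_kW=TW$. Define
$$\varphi(R):=\min_i\ \min_{T\in\cT_i}\ \la A_i,T\cdot R\ra\qquad(R\in E_W).$$
This function is positively homogeneous and superadditive. It is strictly positive on non-zero semidefinite $R$, by compactness and injectivity.

We prove that $h=\varphi$ near $Y_0$ in $C_W$. Choose $0<\epsilon<1$ such that, for each of the finitely many triples $(i,Z,A')$ with $Z\in Z_i$ and $A'\in\cN_i$,
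\begin{equation}\label{gap}
\la A',Z\ra=\la A_i,Z\ra\quad\text{or}\quad(1-\epsilon)\la A',Z\ra\ge(1+\epsilon)\la A_i,Z\ra.
\end{equation}
Let $(1-\epsilon)Y_0\le Y\le(1+\epsilon)Y_0$. Take $i$ and $T\in\cT_i$ attaining the minimum $\varphi(Y)$, and put $Z:=T\cdot Y_0$. We check that
\begin{equation}\label{test}
\la A_i,T\cdot Y\ra\le\la A',T\cdot Y\ra\quad\text{for all }A'\in\cN_i.
\end{equation}
In the second case of \eqref{gap}, this follows from $(1-\epsilon)Z\le T\cdot Y\le(1+\epsilon)Z$. In the first case, write $A'=\delta^*A_j\delta$ with $\delta\in\Gamma$. Then $\la A_j,\delta\cdot Z\ra=h(Z)=h(\delta\cdot Z)$. So $\delta\cdot Z\in Z_j$ and $\delta T\in\cT_j$, and \eqref{test} follows from the minimality of $(i,T)$.

By \eqref{test}, we have $T\cdot Y\in\Pi_i=\sigma_i$, so $h(T\cdot Y)=\varphi(Y)$. Moreover, $T\cdot Y$ is the limit of the points $\gamma_k\cdot Y$ inside the single component $C_{TW}$. Hence $h(T\cdot Y)=h(Y)$ by continuity, and $h(Y)=\varphi(Y)$ as asserted.

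All the linear functions in the definition of $\varphi$ take the value $h(Y_0)$ at $Y_0$. Therefore
$$h(Y_0+R)=h(Y_0)+\varphi(R)\quad\text{for all small }R\in E_W.$$
Now suppose that $N$ is as in Claim \ref{no.flow}. We have
$$(1+tN)\cdot Y_0=Y_0+tR_1+t^2R_2,$$
where $R_1=NY_0+Y_0N^*$, and $R_2=NY_0N^*$ is semidefinite and non-zero. Hence $\varphi(R_1+tR_2)=0$ for all small $t>0$. This is absurd, since
$$\varphi(R_1+2tR_2)\ge\varphi(R_1+tR_2)+t\varphi(R_2)$$
and $\varphi(R_2)>0$. Claim \ref{no.flow} is proved.
\end{Step}

\begin{Step}\label{st.dense}
Suppose now that \eqref{m1} fails, so that $\Gamma$ is non-uniform of outer type. Put $\Gamma_0:=\Gamma\cap\bG(\Z)$. By Godement's compactness criterion (\cite{Bor}), $\bG$ has a proper parabolic $\Q$-subgroup. Let $\bP$ be a maximal one, and $P:=\bP(\R)$.

The type of a parabolic $k$-subgroup of $\bG'$ is a Galois-stable set of nodes, and for a maximal one it is a single orbit (\cite{Tits1}). So the set of dimensions in the flag of any parabolic $\Q$-subgroup is stable under $d\mapsto n-d$, and $P$ is the stabilizer of a flag
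$$0\ne W'\subset W\subsetneq\K^n,\qquad\dim W'=r,\quad\dim W=n-r.$$
We allow $W'=W$.

\begin{Claim}\label{flow}
The closure $H$ of $\{\gamma|_W\mid\gamma\in\Gamma_0\cap P\}$ in $\GL(W)$ contains $1+\R N$ for some non-zero $N\in\End_\K(W)$.
\end{Claim}

Assume first that $W'\ne W$. Let $U$ be the unipotent radical of $P$. Then $\Lambda:=\Gamma_0\cap U$ is cocompact in $U$. Consider the homomorphism
$$\rho\colon U\to\Hom_\K(W/W',W'),\qquad u\mapsto(u-1)|_W.$$
Its kernel $U'$ is the unipotent radical of the stabilizer of $W$.

If $\rho(\Lambda)$ were discrete, then $U'\Lambda$ would be closed in $U$. So $\Lambda\cap U'$ would be cocompact in $U'$, hence Zariski dense in it (\cite[Chapters I, II]{Rag}). Then $U'$ would be defined over $\Q$, and so would its normalizer, the stabilizer of $W$. This contradicts $n-r\ne r$. Thus the closure of $\rho(\Lambda)$ is a non-discrete closed subgroup of a real vector space. It therefore contains a line $\R N$.

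Assume next that $W'=W$, so that $r=n/2\ge2$. Let $\mathbf{M}$ be the derived group of a Levi $\Q$-subgroup of $\bP$. Then $\mathbf{M}(\R)=\SL(W)\times\SL(W'')$ for a complement $W''$ of $W$. The Galois group of $k$ exchanges the two halves of the Dynkin diagram of $\bG'$, so $\mathbf{M}$ is almost $\Q$-simple. Hence $\Gamma_0\cap\mathbf{M}(\R)$ is an irreducible lattice in a product of two non-compact simple groups. Its projection to $\SL(W)$ is dense (\cite[\S5.5]{Mor}, \cite[Corollary 5.21]{Rag}). So any non-zero $N$ with $N^2=0$ will do. This proves Claim \ref{flow}.
\end{Step}

\begin{Step}\label{st.meet}
It remains to find a point of $C_W$ lying in a cell.

Let $\mathfrak{u}$ be the Lie algebra of the unipotent radical of $P$. Let $e$ be a non-zero rational vector in the line $\bigwedge^{\dim\mathfrak{u}}\mathfrak{u}\subset\bigwedge^{\dim\mathfrak{u}}\mathfrak{g}$, exterior powers being taken over $\R$. The stabilizer of this line is $P$. The orbit $\Gamma_0e$ lies in a lattice, so every bounded subset of $\Gamma e$ is finite.

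Write $v(g|W)$ for the factor by which $g$ multiplies real volume on $W$. For a norm invariant under the unitary subgroup $K\subset G$, we have
\begin{equation}\label{height}
|ge|=|e|\,\bigl(v(g|W')\,v(g|W)\bigr)^{n-r}.
\end{equation}
Since $G=KP$, it suffices to check this for $g\in P$. Let $d_1,d_2,d_3$ be the absolute values of the real determinants of $g$ on $W'$, $W/W'$ and $\K^n/W$. Then $d_1d_2d_3=1$, and $|ge|/|e|=(d_1/d_3)^{n-r}$. This is \eqref{height}.

Take any $Y\in C_W$. Choose $i$ and $\gamma_k\in\Gamma$ with $\la A_i,\gamma_k\cdot Y\ra\to h(Y)$. The maps $\gamma_k|_W$ are bounded, so $\gamma_ke$ is bounded by \eqref{height}. Pass to a subsequence along which $\gamma_ke$ is constant and $\gamma_k|_W$ converges to a map $T$.

Then $\gamma_kW=\gamma_1W$ for all $k$. By \eqref{height} again, $v(\gamma_k|W)$ is bounded away from zero. So $T$ is an isomorphism onto $\gamma_1W$, and $\gamma_k\cdot Y\to T\cdot Y$ inside $C_{\gamma_1W}$. By continuity,
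$$h(T\cdot Y)=h(Y)=\la A_i,T\cdot Y\ra.$$
Thus $T\cdot Y\in\sigma_i$, and $Y_0:=\gamma_1^{-1}\cdot(T\cdot Y)$ is a point of $C_W$ lying in a cell.
\end{Step}

The function $h|_{C_W}$ is continuous and invariant under $\Gamma_0\cap P$, so it is $H$-invariant. By Claim \ref{flow}, we get $h((1+tN)\cdot Y_0)=h(Y_0)$ for all $t$. This contradicts Claim \ref{no.flow}. Hence \eqref{m3} implies \eqref{m1}.
\end{proof}

\begin{Rem}
The non-discreteness in Claim \ref{flow} is the familiar reason why a Satake compactification, here the projectivization of $\overline{C}$, can fail to be geometrically rational (\cite{Sat, Cas}). Steps \ref{st.poly}--\ref{st.cone} turn it into a statement about the number of sides. They use only that $\Gamma$ is a lattice.
\end{Rem}

\begin{Ques}
Theorem \ref{main} concerns tilings defined by a system of forms. Does every non-uniform lattice of outer type have a finite-sided convex fundamental polyhedron of some other kind?
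\end{Ques}

\section{Allowing curved walls, and examples}\label{sec.ex}

Finiteness can be restored for every lattice if we give up the linearity of the walls. On $C_1=\{gg^*\mid g\in G\}\simeq G/K$, consider the symmetrized invariant
$$\tilde{s}(X,Y):=s(X,Y)+s(Y,X).$$

\begin{Prop}\label{symm}
Let $\Gamma\subset\SL_n(\K)$ be any lattice, with $n\ge3$, and let $X\in C_1$. Then
$$\{Y\in C_1\mid\tilde{s}(X,Y)\le\tilde{s}(\gamma\cdot X,Y)\text{ for all }\gamma\in\Gamma\}$$
meets only finitely many of its translates, and it is semi-algebraic.
\end{Prop}

\begin{proof}
If $\Gamma$ is uniform, the domain is compact, and the first assertion follows from local finiteness.

Otherwise, write $\bG'$ as the special unitary group of an algebra $\tilde{B}$ whose centre is a quadratic \'etale $k$-algebra. In the inner case, $\tilde{B}=B\times B^{\rm op}$. In both cases
$$\tilde{B}\otimes_\Q\R\simeq M_n(\K)\times M_n(\K),$$
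with $G$ embedded by $g\mapsto(g,(g^*)^{-1})$. Apply Theorem \ref{Ven.gen} to left multiplication on $V=\tilde{B}$, with $m=1$ and $b_1=(X^{-1/2},X^{1/2})$. Then $f_{1,\gamma}(gK)$ is a constant multiple of $\tilde{s}(X,\gamma\cdot gg^*)$, and the first assertion follows again.

In either case, local finiteness shows that the domain is a union of connected components of a semi-algebraic set. Hence it is semi-algebraic.
\end{proof}

We end with one example on each side of Theorem \ref{main}.

\begin{Ex}[Outer type]
Let $a\mapsto\bar{a}$ be the Galois conjugation of $\Q(\sqrt2)\subset\R$, and let $J$ be the $3\times3$ antidiagonal matrix with entries $1$. Then
$$\Gamma=\{g\in\SL_3(\Z[\sqrt2])\mid{}^t\bar{g}Jg=J\}$$
is a non-uniform lattice of outer type in $\SL_3(\R)$ (\cite[\S6.6]{Mor}). It contains the matrices
$$\begin{pmatrix}1&a&-a\bar{a}/2\\0&1&-\bar{a}\\0&0&1\end{pmatrix}\qquad(a\in\sqrt2\,\Z[\sqrt2]).$$
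Let $W$ be the plane of the first two coordinates. On the hyperbolic plane $C_W/\R_{>0}$, these matrices act as a dense subgroup of a horocycle flow. This is Claim \ref{flow} in the present case.

By Corollary \ref{DS.cor}, every Dirichlet--Selberg domain of every group commensurable with $\Gamma$ has infinitely many sides. So the algorithm of \cite{Kap, Du1} never stops on such a group, whichever centre is used.
\end{Ex}

\begin{Ex}[Inner type, with no rational structure on the cone]
Let $\mathcal{O}$ be an order in a central division $\Q$-algebra $\Delta$ of degree $3$. Then $\Gamma=\SL_2(\mathcal{O})$ is a non-uniform lattice of inner type in $\SL_6(\R)$.

The Tits algebra of the representation $E=\operatorname{Sym}^2\R^6$ has Brauer class $2[\Delta]\ne0$. So this representation is not defined over $\Q$ (\cite{Tits2}). By Borel density, no subgroup of finite index in $\Gamma$ preserves a $\Z$-structure on $E$, and the results of \cite{AMRT, Loo} on rational cones do not apply. Nevertheless, by Theorem \ref{main}, the closure of every Dirichlet--Selberg domain of $\Gamma$ is spanned by finitely many semidefinite matrices.
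\end{Ex}

\end{document}
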